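\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\setlist[enumerate]{label=(\roman*),itemsep=3pt,topsep=3pt}
\setlist[itemize]{itemsep=3pt,topsep=3pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Irr{\operatorname{Irr}}
\def\Re{\operatorname{Re}}
\def\res{\operatorname{res}}
\def\Tr{\operatorname{Tr}}
\def\GL{\mathrm{GL}}
\def\Mat{\mathrm{M}}
\def\U{\mathrm{U}}
\def\WD{\mathit{WD}}
\def\CC{\mathbb{C}}
\def\XX{\mathbb{X}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\s{\mathscr{S}}
\def\h{\mathsf{h}}
\def\1{\mathbf{1}}

\title[A short proof of the theorem of Gan and Ichino]{The Gross--Prasad conjecture and Prasad's conjectures:\\ a short proof of the theorem of Gan and Ichino}
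\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Ichino proved the Fourier--Jacobi case of the local Gross--Prasad conjecture for $p$-adic unitary groups, together with two conjectures of D.~Prasad on the theta correspondence in (almost) equal rank.
We give a short proof of their theorem from the same local inputs.
It uses no automorphic forms, and it does not evaluate the constant which relates the intertwining operators on the two members of a dual pair.
A test vector shows that the sign in question is independent of the representation, and two see-saw identities then determine it.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The local Gross--Prasad conjecture \cite{ggp} expresses certain branching laws for classical groups in terms of root numbers.
For unitary groups it has two cases, and this paper is about the passage from the first to the second.

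\subsection{Restriction problem}

Let $E/F$ be a quadratic extension of nonarchimedean local fields of characteristic $0$.
The \emph{Bessel} case (B) concerns Hermitian spaces $V' \subset V$ of codimension one.
It says for which irreducible tempered representations $\sigma$ of $\U(V)$ and $\sigma'$ of $\U(V')$ one has
\[ \Hom_{\U(V')}(\sigma, \sigma') \ne 0. \]
This is a theorem of Beuzart-Plessis \cite{bp1}, \cite{bp2}, \cite{bp3}.
The \emph{Fourier--Jacobi} case (FJ) concerns a skew-Hermitian space $W$ and a Weil representation $\omega_{\psi,\chi,W}$ of $\U(W)$.
It says for which irreducible tempered $\pi_1$ and $\pi_2$ one has
\[ \Hom_{\U(W)}(\pi_1 \otimes \pi_2, \omega_{\psi,\chi,W}) \ne 0. \]

\subsection{Prasad's conjectures}

The local Langlands correspondence labels an irreducible representation by an $L$-parameter $\phi$ and a character $\eta$ of its component group.
The two restriction problems are linked by the theta correspondence for $\U(V) \times \U(W)$ with $\dim V - \dim W = 0$ or $1$.
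Its effect on $\phi$ was found in \cite{gi1}.
Its effect on $\eta$ is the subject of two conjectures of Prasad \cite{p1}, \cite{p2}, called (P1) and (P2) respectively.
We state (B) and (FJ) in \S \ref{S:gp}, and (P1) and (P2) in \S \ref{S:theta}.

\subsection{Purpose of this paper}

We give a new proof of the main theorem of \cite{gi2}.

\begin{thm}[Gan--Ichino] \label{T:main}
The statements $\mathrm{(P2)}$, $\mathrm{(FJ)}$ and $\mathrm{(P1)}$ are true.
\end{thm}

As in \cite{gi2}, the residue characteristic is arbitrary, (P1) and (P2) cover all $L$-parameters, and (FJ) is a statement about tempered ones.
Its extension to generic parameters is recalled in \S \ref{S:generic}.
The inputs are all among those of \cite{gi2}: the local Langlands correspondence with its intertwining relation, the statement (B), Howe duality, and the results of \cite{gi1}.

The heart of the theorem is (P2).
For a representation $\pi$ with nonzero theta lift and a summand $\rho$ of its (suitably twisted) parameter, let $d_\pi(\rho) = \pm 1$ be the factor by which the theta lift changes the value of $\eta$ at $\rho$.
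One has to show that $d_\pi(\rho) = 1$.
We do this in two steps.

\begin{itemize}
\item For a fixed dual pair, $d_\pi(\rho)$ does not depend on the tempered representation $\pi$, nor even on its parameter (Theorem \ref{T:rigid}).
Indeed, $d_\pi(\rho)$ is read off from the ratio of two intertwining integrals.
On a vector of the Weil representation which has been translated far away by the Heisenberg group, both integrals have compact support and $\pi$ factors out of them.
\item If the parameter of $\pi$ has a one-dimensional summand of the right sign, then $\pi$ is itself a theta lift.
Two see-saw identities then reduce (P2) for $\pi$ to (P2) in lower rank (Proposition \ref{P:char}).
\end{itemize}
By the first step, we may replace the complement of $\rho$ in the parameter by a sum of characters.
The second step then applies.

\subsection{Earlier work}

The proof in \cite{gi2} has two large parts.
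One is a global argument for square-integrable representations, based on globalization, the nonvanishing of global theta lifts and Arthur's multiplicity formula.
The other is an exact comparison of normalized intertwining operators \cite[\S\S 7--8]{gi2}.
It requires matching Haar measures, Weyl group representatives, Weil indices and $\lambda$-factors, as well as the Godement--Jacquet functional equation, a Fourier inversion identity and convergence estimates.

The simplest earlier method known to us is that of Atobe \cite{at}, written for symplectic-orthogonal pairs.
He removed the global part by applying the intertwining relation on a \emph{larger} group, while keeping the exact comparison.
We borrow this idea from him, and we remove the exact comparison too.
In exchange, we use (B) in every rank already for (P2); all of these proofs need it for (FJ).

Several other ingredients are borrowed.
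\begin{itemize}
\item The deduction of (FJ) and (P1) in \S \ref{S:seesaw} is a rearrangement of \cite[\S 5]{gi2}.
\item The use of two see-saws in Proposition \ref{P:char} extends an argument given for $\U(2)$ in \cite[\S 6.1]{gi2}.
Xue \cite{xue} uses a related induction over $\mathbb{R}$.
\item The map $\T_s$ of \S \ref{SS:maps} is an adjoint form of the map in \cite{i} and \cite[\S 8.1]{gi2}.
\item Testing a functional equation on a concentrated vector is familiar from proofs of the stability of local factors, such as \cite{rs}.
\end{itemize}
The new points are the direct proof of Theorem \ref{T:rigid}, through Lemmas \ref{L:support} and \ref{L:test}, and the observation that this weak statement is enough.

\subsection*{Notation}

We write $c$ for the conjugation of $E/F$, $\omega_{E/F}$ for the associated quadratic character of $F^\times$, $\OO_E$ for the ring of integers of $E$ and $|\cdot|$ for its normalized absolute value.
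Throughout, $\psi$ is a nontrivial character of $F$ and $\delta \in E^\times$ has trace zero.
Put
\[ \psi_E = \psi \circ \Tr_{E/F}, \qquad \psi^E(x) = \psi_E(\tfrac12 \delta x), \qquad \psi^E_{\pm 2}(x) = \psi^E(\pm 2x). \]
Representations of $p$-adic groups are smooth, induction is normalized, and ``tempered'' includes ``irreducible''.
Twists by characters are written by juxtaposition, and $\1$ is the trivial character of $E^\times$.

\section{\textbf{Local Langlands correspondence}} \label{S:llc}

This section lists what we need from \cite{mok} and \cite{kmsw}; a convenient formulation is in \cite[\S 2.5]{cz}.
For the results on which those works were conditional, see \cite{agikms} and \cite{hd}.

\subsection{Spaces and parameters}

The sign of a Hermitian space $V$ of dimension $m$ is $\epsilon(V) = \omega_{E/F}((-1)^{m(m-1)/2} \det V)$.
For $m \ge 1$ there is exactly one space of each sign.
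Multiplying the form by $\delta$ gives a skew-Hermitian space $\delta V$ with the same unitary group, and we put $\epsilon(\delta V) = \epsilon(V)$.

A parameter for $\U(V)$ is an $m$-dimensional representation $\phi$ of the Weil--Deligne group $\WD_E$ which is conjugate self-dual of sign $(-1)^{m-1}$ (see \cite[\S\S 3, 8]{ggp}).
Sign $+1$ is called conjugate orthogonal, and sign $-1$ conjugate symplectic.
An irreducible summand $\rho$ of a conjugate self-dual $\phi$ will be called \emph{good} if it is conjugate self-dual of the same sign as $\phi$.
The component group $S_\phi$ is the $\mathbb{F}_2$-vector space on the isomorphism classes of good summands.
Thus a character $\eta$ of $S_\phi$ is a collection of signs $\eta(\rho)$.

\subsection{Properties of the correspondence}

We use the Whittaker datum attached to $\psi^E$ for Hermitian spaces and that attached to $\psi$ for skew-Hermitian spaces \cite[\S 12]{ggp}.
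They agree under the identification $\U(V) = \U(\delta V)$.
The correspondence is a bijection $\sigma \mapsto (\phi_\sigma, \eta_\sigma)$ from the disjoint union of the sets $\Irr(\U(V))$, for the two spaces $V$ of dimension $m$, onto the set of pairs $(\phi, \eta)$.
It has the following properties.

\begin{itemize}
\item[(L1)] We have $\prod_\rho \eta_\sigma(\rho)^{m_\rho} = \epsilon(V)$, where $m_\rho$ is the multiplicity of the good summand $\rho$ in $\phi_\sigma$.

\item[(L2)] We have $\phi_{\sigma^\vee} = \phi_\sigma^\vee$ and $\eta_{\sigma^\vee}(\rho^\vee) = \omega_{E/F}(-1)^{(m-1) \dim \rho} \, \eta_\sigma(\rho)$ (see \cite{ka}).

\item[(L3)] The representation $\sigma$ is tempered if and only if $\phi_\sigma$ is.
In general $\sigma$ is the Langlands quotient of a standard module $\Ind(\tau_1 \otimes \dots \otimes \tau_r \otimes \sigma_0)$ with $\sigma_0$ tempered.
Then $\phi_\sigma$ and $\phi_{\sigma_0}$ have the same good summands, and $\eta_\sigma = \eta_{\sigma_0}$.

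\item[(L4)] Let $\sigma$ be tempered, and let $\tau$ be a unitary square-integrable representation of $\GL_k(E)$ with parameter $\rho$.
Then $\Ind(\tau \otimes \sigma)$ is the direct sum of the representations with parameter $\rho \oplus \phi_\sigma \oplus (\rho^c)^\vee$ whose character extends $\eta_\sigma$.
In particular, it is irreducible if $\rho$ is not conjugate self-dual, or if $\rho$ is a good summand of $\phi_\sigma$.
\end{itemize}

\subsection{Local intertwining relation} \label{SS:lir}

Let $V$ be $\varepsilon$-Hermitian of dimension $m$, where $\varepsilon = \pm 1$.
Fix $\tau$ as in (L4), with $\rho$ conjugate self-dual of sign $(-1)^{m-1}$.
Put $\tilde{V} = X \oplus V \oplus X^*$, where $X$ and $X^*$ are totally isotropic, orthogonal to $V$, and have bases $v_1, \dots, v_k$ and $v_1^*, \dots, v_k^*$ with $\langle v_i, v_j^* \rangle = \delta_{ij}$.
The stabilizer $P$ of $X$ in $\U(\tilde{V})$ has Levi component $\GL_k(E) \times \U(V)$, unipotent radical $U_P$ and modulus character $\delta_P = |\det|^{m+k}$ on $\GL_k(E)$.
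Define $w_P \in \U(\tilde{V})$ by
\[ w_P v_i = v_i^*, \qquad w_P v_i^* = \varepsilon v_i, \qquad w_P|_V = 1_V. \]
Choose any Haar measure on $U_P$, and any automorphism $A_P$ of the space of $\tau$ such that $A_P \, \tau(w_P^{-1} a w_P) = \tau(a) A_P$ for $a \in \GL_k(E)$.
For tempered $\sigma$, put $I(s, \sigma) = \Ind_P^{\U(\tilde{V})}(\tau |\det|^s \otimes \sigma)$.
The intertwining operator $\M(s, \sigma) : I(s, \sigma) \to I(-s, \sigma)$ is the meromorphic continuation of
\begin{equation} \label{E:M}
 \M(s, \sigma) \Phi(h) = (A_P \otimes 1) \int_{U_P} \Phi(w_P^{-1} u h) \, du.
\end{equation}
If $\M(s,\sigma)$ is regular at $s$ and the integrand has compact support, then \eqref{E:M} holds as it stands.
To see this, put $\Phi$ in a family whose restriction to a special maximal compact subgroup is constant; the support of the integrand is then independent of $s$.
All limits in $s$ are taken in this compact picture.

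We need only the following weak form of the local intertwining relation.

\begin{itemize}
\item[(L5)] There is a nonzero meromorphic function $r_P(s)$, \emph{independent of $\sigma$}, such that for every tempered representation $\sigma$ of $\U(V)$ with $\rho \subset \phi_\sigma$, the operator
\[ \R(s, \sigma) = r_P(s) \, \gamma(s, \rho \otimes \phi_\sigma^\vee, \psi_E) \, \M(s, \sigma) \]
tends to the scalar $\sigma(-1_V)^k \, \eta_\sigma(\rho)$ as $s \to 0$.
\end{itemize}

Here is how (L5) is read off from the usual form.
By \cite[Theorem 3.4.3]{mok}, \cite[Theorem 2.6.2]{kmsw} and (L4), the normalized operator on $I(0,\sigma)$ is the scalar $\epsilon(V)^k \eta_\sigma(\rho)$.
Apart from the displayed $\gamma$-factor, its normalization involves an Asai factor of $\rho$, a $\lambda$-factor, a measure and a particular choice of $A_P$.
None of these depends on $\sigma$, so they go into $r_P(s)$, together with $\epsilon(V)^k$.
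It also uses the Langlands--Shelstad representative in place of $w_P$.
The two differ by an element of $\GL_k(E) \times \U(V)$, whose first component affects only $A_P$ and $r_P(s)$.
The second component is $(-1_V)^k$.
Indeed, over $\bar{F}$ the representative of a simple reflection exchanges two adjacent vectors of a suitable basis and negates the one which moves to the right.
Along a reduced word for the exchange of $X$ and $X^*$, each basis vector of $V$ moves to the right $k$ times.

\section{\textbf{Gross--Prasad conjecture}} \label{S:gp}

\subsection{Root numbers}

For a conjugate symplectic representation $\rho$ of $\WD_E$, put $\epsilon(\rho) = \epsilon(\frac12, \rho, \psi_2^E)$.
By \cite[\S 5]{ggp}, this is a sign, it is multiplicative in direct sums, and
\begin{equation} \label{E:root}
 \epsilon(\rho^\vee) = \epsilon(\tfrac12, \rho, \psi^E_{-2}) = \omega_{E/F}(-1)^{\dim \rho} \, \epsilon(\rho).
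\end{equation}

\subsection{The statement (B)}

For $\alpha = \pm 1$, let $L_\alpha$ be the Hermitian line with form $\alpha x y^c$.
Call a pair of Hermitian spaces $V' \subset V$ \emph{relevant} if $V = V' \oplus L_\alpha$ with $\alpha = (-1)^{\dim V'}$.
In that case $\epsilon(V) = \epsilon(V')$.
The theorem of Beuzart-Plessis reads as follows.

\begin{itemize}
\item[(B)] Let $V' \subset V$ be relevant, and let $\sigma$ and $\sigma'$ be tempered representations of $\U(V)$ and $\U(V')$.
Then $\Hom_{\U(V')}(\sigma, \sigma') \ne 0$ if and only if
\[ \eta_\sigma(\rho) = \epsilon(\rho^\vee \otimes \phi_{\sigma'}) \quad \text{and} \quad \eta_{\sigma'}(\rho') = \epsilon(\rho'^\vee \otimes \phi_\sigma) \]
for all good $\rho \subset \phi_\sigma$ and $\rho' \subset \phi_{\sigma'}$.
Every pair of tempered parameters arises from such a pair $(\sigma, \sigma')$, for some relevant pair of spaces.
\end{itemize}
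The usual formulation concerns invariant forms on a tensor product and uses $\psi^E_{-2}$.
Applied to $\sigma'^\vee \otimes \sigma$, it becomes the one above by (L2) and \eqref{E:root}.

\subsection{The statement (FJ)}

Let $\chi$ be a character of $E^\times$ which restricts to $\omega_{E/F}$ on $F^\times$.

\begin{itemize}
\item[(FJ)] Let $W$ be skew-Hermitian, and let $\pi_1$ and $\pi_2$ be tempered representations of $\U(W)$.
Then $\Hom_{\U(W)}(\pi_1 \otimes \pi_2, \omega_{\psi,\chi,W}) \ne 0$ if and only if
\[ \eta_{\pi_1}(\rho_1) = \epsilon(\rho_1 \otimes \phi_{\pi_2} \chi^{-1}) \quad \text{and} \quad \eta_{\pi_2}(\rho_2) = \epsilon(\rho_2 \otimes \phi_{\pi_1} \chi^{-1}) \]
for all good $\rho_i \subset \phi_{\pi_i}$.
Every pair of tempered parameters arises from such a pair $(\pi_1, \pi_2)$, for some $W$.
\end{itemize}
When $\dim W$ is even, any nontrivial character of $E/F$ gives the same root numbers here.

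\section{\textbf{Local theta correspondence and Prasad's conjectures}} \label{S:theta}

\subsection{Weil representations} \label{SS:weil}

Let $V$ be Hermitian and $W$ skew-Hermitian.
Give $V \otimes_E W$ the symplectic form $\Tr_{E/F}(\langle \cdot, \cdot \rangle_V \langle \cdot, \cdot \rangle_W)$.
Choose characters $\chi_V$ and $\chi_W$ of $E^\times$ which restrict to $\omega_{E/F}^{\dim V}$ and $\omega_{E/F}^{\dim W}$.
Together with $\psi$, they define a Weil representation $\omega_{V,W}$ of $\U(V) \times \U(W)$ (see \cite{k2}, \cite{hks}).
For $\pi \in \Irr(\U(W))$, write $\Theta_V(\pi) \otimes \pi$ for its largest $\pi$-isotypic quotient.
By Howe duality \cite{w}, \cite{gt2}, the largest semisimple quotient $\theta_V(\pi)$ of $\Theta_V(\pi)$ is irreducible, unless $\Theta_V(\pi) = 0$.
We define $\Theta_W$ in the same way.

The pair $(\delta^{-1} W, \delta V)$ has the same groups and the same Weil representation as $(V,W)$, if each space keeps its character.
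By our conventions it also has the same signs and labels.
Hence each statement of this section has a \emph{mirror image}, in which the Hermitian and the skew-Hermitian space exchange roles.

\subsection{Correspondence of parameters}

The following is proved in \cite[Appendix C]{gi1}; for (iii) and (iv), see also \cite[\S 4]{gt1}.
(Details of one step in the proof of (iii) were added in \cite[Appendix A]{gi2}.)
It gives no information on $\eta$ for tempered representations beyond (L1).

\begin{thm} \label{T:theta}
Let $\dim W = n$ and $\dim V \in \{ n, n+1 \}$.
Let $\pi \in \Irr(\U(W))$ and write $\phi_\pi = \phi \chi_V$.
\begin{enumerate}
\item Suppose $\dim V = n$.
Then $\theta_V(\pi) \ne 0$ if and only if $\epsilon(\phi) = \epsilon(V) \epsilon(W)$, and in that case it has parameter $\phi \chi_W$.
Every member of $\Irr(\U(V))$ is obtained in this way from some $W$ and $\pi$.
\item Suppose $\dim V = n+1$.
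If $\theta_V(\pi) \ne 0$, then it has parameter $(\phi \oplus \1) \chi_W$.
It is nonzero whenever $\1 \not\subset \phi$.
Every member of $\Irr(\U(V))$ whose parameter contains $\chi_W$ is obtained in this way from some $W$ and $\pi$.
\item If $\pi$ is tempered, then $\Theta_V(\pi) = \theta_V(\pi)$.
\item If $\pi$ is the Langlands quotient of $\Ind(\tau_1 \chi_V \otimes \dots \otimes \tau_r \chi_V \otimes \pi_0)$, then $\Theta_V(\pi)$ is zero or a quotient of the standard module $\Ind(\tau_1 \chi_W \otimes \dots \otimes \tau_r \chi_W \otimes \Theta_{V_0}(\pi_0))$.
Here $V_0$ is the space of the appropriate dimension in the Witt class of $V$.
\end{enumerate}
\end{thm}

\subsection{Conjectures (P1) and (P2)}

Keep this notation, and suppose that $\sigma = \theta_V(\pi) \ne 0$.
Note that $\phi$ is conjugate symplectic if $\dim V = n$, and conjugate orthogonal if $\dim V = n+1$.

\begin{itemize}[leftmargin=4em]
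\item[(P1)$_n$] If $\dim V = n$, then $\eta_\sigma(\rho \chi_W) = \epsilon(\rho) \, \eta_\pi(\rho \chi_V)$ for all good $\rho \subset \phi$.
\item[(P2)$_n$] If $\dim V = n+1$, then $\eta_\sigma(\rho \chi_W) = \eta_\pi(\rho \chi_V)$ for all good $\rho \subset \phi$.
\end{itemize}
These are asserted for all $V$, $W$, $\chi_V$, $\chi_W$ and $\pi$, and we drop the subscript to mean all $n$.
In (P2), if $\1 \not\subset \phi$, the one remaining value $\eta_\sigma(\chi_W)$ is determined by (L1).

Both statements are empty for $n = 0$.
By (L3) and Theorem \ref{T:theta}(iii), (iv), the statement for $\pi$ follows from that for $\pi_0$.
\emph{So it is enough to prove $\mathrm{(P1)}$ and $\mathrm{(P2)}$ for tempered $\pi$ and $n \ge 1$.}

\section{\textbf{(B) $+$ (P2) $\Longrightarrow$ (FJ) $+$ (P1)}} \label{S:seesaw}

The first two subsections do not assume (P2), and will be used again in its proof.

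\subsection{See-saw}

Let $\dim W = n \ge 1$.
Write $\omega_{\alpha,\chi}$ for the restriction to $\U(W)$ of $\omega_{L_\alpha, W}$, formed with $\chi_{L_\alpha} = \chi$.
Thus $\omega_{\psi,\chi,W} = \omega_{1,\chi}$.
The representation $\omega_{\alpha,\chi}$ is admissible and unitary, and its contragredient is $\omega_{-\alpha,\chi^{-1}}$.
For tempered $\pi$ and $\pi'$, put
\[ \HH_{\alpha,\chi}(\pi', \pi) = \Hom_{\U(W)}(\pi' \otimes \omega_{\alpha,\chi}, \pi). \]
This is the space of invariant forms on $\pi' \otimes \omega_{\alpha,\chi} \otimes \pi^\vee$.
Permuting the factors, or taking complex conjugates, we get
\begin{equation} \label{E:flip}
 \HH_{\alpha,\chi}(\pi', \pi) \ne 0
 \iff \HH_{\alpha,\chi}(\pi^\vee, \pi'^\vee) \ne 0
 \iff \HH_{-\alpha,\chi^{-1}}(\pi, \pi') \ne 0.
\end{equation}

Let $V = V' \oplus L_\alpha$ and $\chi_V = \chi_{V'} \chi$.
Then $\omega_{V,W}$ restricts to $\omega_{V',W} \otimes \omega_{\alpha,\chi}$ on $\U(V') \times \U(W)$.
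For irreducible $\sigma'$ and $\pi$, computing $\Hom_{\U(V') \times \U(W)}(\omega_{V,W}, \sigma' \otimes \pi)$ in two ways gives the see-saw identity
\begin{equation} \label{E:seesaw}
 \Hom_{\U(V')}(\Theta_V(\pi), \sigma') \cong \Hom_{\U(W)}(\Theta_W(\sigma') \otimes \omega_{\alpha,\chi}, \pi).
\end{equation}

\subsection{Linked quadruples} \label{SS:linked}

Now take $\dim V' = n$ and $\alpha = (-1)^n$, so that $V' \subset V$ is relevant.
Fix the characters $\chi_W$ and $\chi_V = \chi_{V'} \chi$, but let the signs of $V$ and $W$ vary.
Suppose that $\pi$ and $\sigma'$ are tempered and that \eqref{E:seesaw} is nonzero.
By Theorem \ref{T:theta}, the representations $\sigma = \Theta_V(\pi)$ and $\pi' = \Theta_W(\sigma')$ are then tempered.
We call $(\sigma, \sigma', \pi, \pi')$ a \emph{linked quadruple}.
Its parameters have the form
\begin{equation} \label{E:par}
 \phi_\pi = \phi \chi_V, \qquad \phi_\sigma = (\phi \oplus \1) \chi_W, \qquad \phi_{\pi'} = \phi' \chi_{V'}, \qquad \phi_{\sigma'} = \phi' \chi_W.
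\end{equation}
For good $\rho \subset \phi \oplus \1$ and $\rho' \subset \phi'$, the statement (B) gives
\begin{equation} \label{E:B}
 \eta_\sigma(\rho \chi_W) = \epsilon(\rho^\vee \otimes \phi'), \qquad
 \eta_{\sigma'}(\rho' \chi_W) = \epsilon(\rho'^\vee \otimes \phi) \, \epsilon(\rho'^\vee).
\end{equation}

\begin{lem} \label{L:linked}
Each of the following can be completed to a linked quadruple:
\begin{enumerate}
\item a tempered $\pi$, together with $\sigma = \Theta_V(\pi) \ne 0$;
\item a tempered $\sigma'$, together with $\pi' = \Theta_W(\sigma') \ne 0$;
\item tempered $\pi$ and $\pi'$ with $\HH_{\alpha,\chi}(\pi', \pi) \ne 0$;
\item a pair of tempered parameters, prescribed for $\pi$ and $\pi'$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), write $V = V' \oplus L_\alpha$ and put $G = \U(V')$, $\Pi = \sigma|_G$.
In (ii), put $G = \U(W)$, $\Pi = \pi' \otimes \omega_{\alpha,\chi}$.
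In both cases we need a tempered quotient of $\Pi$, which exists for a standard reason (cf.~\cite{be}).
Weak containment in the regular representation is preserved by restriction to a closed subgroup and by tensoring with a unitary representation.
So the Hilbert completion of $\Pi$ is a direct integral $\int^\oplus \Pi_x \, dx$ of completions of tempered representations.
Choosing representatives for a countable basis of $\Pi$, we obtain linear maps $p_x : \Pi \to \Pi_x$.
A basis vector $v$ is fixed by a compact open subgroup $K$, and so is $p_x(v)$ for almost all $x$.
As $G/K$ is countable, $p_x$ is $G$-equivariant for almost all $x$.
It is nonzero on a set of positive measure, which proves (i) and (ii).

In (iii), Theorem \ref{T:theta} provides $V'$ and a tempered $\sigma'$ with $\Theta_W(\sigma') = \pi'$.
The right-hand side of \eqref{E:seesaw} is then nonzero.
In (iv), (B) provides $\sigma$ and $\sigma'$ with the parameters \eqref{E:par} and with $\Hom_{\U(V')}(\sigma, \sigma') \ne 0$.
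By Theorem \ref{T:theta}, we have $\sigma = \Theta_V(\pi)$ for some $W$ and tempered $\pi$.
The left-hand side of \eqref{E:seesaw} is then nonzero.
\end{proof}

\subsection{Proof of (FJ)} \label{SS:FJ}

Assume (P2) for the rest of this section.
Lemma \ref{L:linked}(iii), the first formula in \eqref{E:B} and (P2) show that, for $\alpha = (-1)^n$ and any $\chi$,
\begin{equation} \label{E:half}
 \HH_{\alpha,\chi}(\pi', \pi) \ne 0 \quad \Longrightarrow \quad
 \eta_\pi(\rho) = \epsilon(\rho^\vee \otimes \phi_{\pi'} \chi) \ \text{ for all good } \rho \subset \phi_\pi.
\end{equation}
By duality and \eqref{E:flip}, we have
\[ \Hom_{\U(W)}(\pi_1 \otimes \pi_2, \omega_{1,\chi}) \ne 0
 \iff \HH_{-1,\chi^{-1}}(\pi_2, \pi_1^\vee) \ne 0
 \iff \HH_{1,\chi}(\pi_2^\vee, \pi_1) \ne 0. \]
Suppose that these conditions hold.
If $n$ is odd, apply \eqref{E:half} to the second one and use (L2).
If $n$ is even, apply it to the third one and use \eqref{E:root}.
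In both cases we find $\eta_{\pi_1}(\rho_1) = \epsilon(\rho_1 \otimes \phi_{\pi_2} \chi^{-1})$.
The formula for $\eta_{\pi_2}$ follows by symmetry.

By Lemma \ref{L:linked}(iv), the conditions hold for some pair $(\pi_1, \pi_2)$ with any prescribed tempered parameters.
This pair has the characters just computed, and it is the only pair with those parameters and characters.
This proves (FJ).

\subsection{Proof of (P1)}

Let $\sigma'$ and $\pi'$ be tempered representations which correspond in equal rank.
Complete them to a linked quadruple by Lemma \ref{L:linked}(ii).
Let $\rho' \subset \phi'$ be good, and put $\kappa = \omega_{E/F}(-1)^{\dim \rho'}$.
By \eqref{E:flip}, we may apply \eqref{E:half} to $\HH_{\alpha,\chi}(\pi^\vee, \pi'^\vee)$.
Together with (L2) and \eqref{E:root}, this gives
\[ \eta_{\pi'}(\rho' \chi_{V'}) = \kappa^{n-1} \, \epsilon(\rho' \otimes \phi^\vee) = \kappa \, \epsilon(\rho'^\vee \otimes \phi). \]
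Comparing with \eqref{E:B}, we obtain $\eta_{\sigma'}(\rho' \chi_W) / \eta_{\pi'}(\rho' \chi_{V'}) = \kappa \, \epsilon(\rho'^\vee) = \epsilon(\rho')$.
This is (P1).

\section{\textbf{Proof of (P2)}} \label{S:P2}

We argue by induction, so let $n \ge 1$ and assume (P2)$_{n-1}$ for tempered representations.
Fix $V$, $W$, $\chi_V$, $\chi_W$ with $\dim V = n+1$ and $\dim W = n$.
Let $\pi$ be tempered with $\sigma = \Theta_V(\pi) \ne 0$, and write $\phi_\pi = \phi \chi_V$.
For good $\rho \subset \phi$, put
\[ d_\pi(\rho) = \eta_\sigma(\rho \chi_W) \, \eta_\pi(\rho \chi_V) \in \{ \pm 1 \}. \]
We must show that $d_\pi(\rho) = 1$.

\subsection{Two special cases}

\begin{prop} \label{P:char}
Suppose that $\phi$ is irreducible or has a good summand of dimension one.
Then $d_\pi(\rho) = 1$ for all good $\rho \subset \phi$.
\end{prop}

\begin{proof}
Choose $\chi$, put $\chi_{V'} = \chi_V \chi^{-1}$, and complete $\sigma$ and $\pi$ to a linked quadruple $(\sigma, \sigma', \pi, \pi')$ by Lemma \ref{L:linked}(i).
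Since $\sigma'$ and $\pi'$ correspond, \eqref{E:B} and Theorem \ref{T:theta}(i) give
\[ \eta_\sigma(\chi_W) = \epsilon(\phi') = \epsilon(V') \epsilon(W) = \epsilon(V) \epsilon(W). \]
Hence (L1), applied to $\sigma$ and to $\pi$, yields
\begin{equation} \label{E:product}
 \prod_{\rho} d_\pi(\rho)^{m_\rho} = 1,
\end{equation}
where $m_\rho$ is the multiplicity of the good summand $\rho$ in $\phi$.
This settles the case of irreducible $\phi$, and in particular the case $n=1$.

Now let $n \ge 2$ and $\phi = \phi_1 \oplus \mu$, where $\mu$ is a conjugate orthogonal character.
Put $\chi_{V_1} = \mu \chi_V$, so that $\chi_{V_1} \subset \phi_\pi$.
By the mirror image of Theorem \ref{T:theta}(ii), (iii), there are a Hermitian space $V_1$ of dimension $n-1$ and a tempered representation $\sigma_1$ of $\U(V_1)$ such that
\[ \Theta_W(\sigma_1) = \pi, \qquad \phi_{\sigma_1} = \phi_1 \mu^{-1} \chi_W. \]
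Put $V_2 = V_1 \oplus L_{-\alpha}$ and $\chi_{V_2} = \chi_{V_1} \chi^{-1} = \mu \chi_{V'}$.
The pair $V_1 \subset V_2$ is relevant, because $-\alpha = (-1)^{n-1}$.
By \eqref{E:seesaw} for this pair and by \eqref{E:flip},
\[ \Hom_{\U(V_1)}(\Theta_{V_2}(\pi'), \sigma_1) \cong \HH_{-\alpha,\chi^{-1}}(\pi, \pi') \ne 0. \]
So $\Theta_{V_2}(\pi')$ is nonzero, and hence tempered with parameter $\phi' \mu^{-1} \chi_W$.
For good $\rho \subset \phi_1$, we obtain
\[ \eta_\pi(\rho \chi_V) = \eta_{\sigma_1}(\rho \mu^{-1} \chi_W) = \epsilon(\rho^\vee \otimes \phi') = \eta_\sigma(\rho \chi_W). \]
The first equality is the mirror image of (P2)$_{n-1}$, the second is (B) for $V_1 \subset V_2$, and the third is \eqref{E:B}.
Thus $d_\pi(\rho) = 1$ for all good $\rho \subset \phi_1$.
If $\mu \not\subset \phi_1$, then $m_\mu = 1$, and \eqref{E:product} gives $d_\pi(\mu) = 1$ as well.
\end{proof}

\subsection{General case}

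The next theorem is proved in \S \ref{S:rigid}, without using (B) or the induction hypothesis.

\begin{thm} \label{T:rigid}
Let $\rho$ be an irreducible conjugate orthogonal representation of $\WD_E$.
Then $d_\pi(\rho)$ has the same value for all tempered representations $\pi$ of $\U(W)$ such that $\rho \chi_V \subset \phi_\pi$ and $\Theta_V(\pi) \ne 0$.
\end{thm}

Granting this, let $\rho \subset \phi$ be good of dimension $k$.
If $k = 1$ or $k = n$, then Proposition \ref{P:char} applies to $\pi$.
Otherwise, choose a nontrivial character $\mu$ of $E^\times / F^\times$ and put
\[ \phi^* = \rho \oplus \mu^{\oplus (n-k)}. \]
As $\rho$ occurs once in $\phi^*$, (L1) shows that the given group $\U(W)$ has a tempered representation $\pi^*$ with parameter $\phi^* \chi_V$.
As $\1 \not\subset \phi^*$, Theorem \ref{T:theta}(ii) shows that $\Theta_V(\pi^*) \ne 0$ for the given space $V$.
Hence
\[ d_\pi(\rho) = d_{\pi^*}(\rho) = 1 \]
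by Theorem \ref{T:rigid} and Proposition \ref{P:char}.
This proves (P2)$_n$ for tempered representations and completes the induction.

\section{\textbf{Proof of Theorem \ref{T:rigid}}} \label{S:rigid}

Let $k = \dim \rho$, and let $\tau$ be the unitary square-integrable representation of $\GL_k(E)$ with parameter $\rho$.
The representation $\tau'(b) = \tau^\vee(b^c)$ also has parameter $\rho$.
We apply \S \ref{SS:lir} twice:
\begin{itemize}
\item to $V$ and $\tau \chi_W$, which gives $\tilde{V} = X \oplus V \oplus X^*$, bases $v_i, v_i^*$, and $P$, $w_P$, $A_P$, $r_P$, $I(s, \sigma)$;
\item to $W$ and $\tau' \chi_V$, which gives $\tilde{W} = Y \oplus W \oplus Y^*$, bases $w_i, w_i^*$, and $Q$, $w_Q$, $A_Q$, $r_Q$, $I(s, \pi)$.
\end{itemize}

\subsection{Mixed model}

Put $\omega = \omega_{V,W}$ and $\tilde{\omega} = \omega_{\tilde{V},\tilde{W}}$, both formed with $(\chi_V, \chi_W)$.
Let $\s$ be the space of $\omega$.
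The orthogonal complement of $V \otimes W$ in $\tilde{V} \otimes \tilde{W}$ has the polarization $\XX \oplus \XX^*$, where
\[ \XX = (\tilde{V} \otimes Y) \oplus (X \otimes W), \qquad \XX^* = (\tilde{V} \otimes Y^*) \oplus (X^* \otimes W). \]
We realize $\tilde{\omega}$ on the space $\tilde{\s} = \s(\XX^*) \otimes \s$ of Schwartz functions on $\XX^*$ with values in $\s$.
For $x \in \tilde{V} \otimes \tilde{W}$, let $\h(x)$ be the operator given by the element $(x,0)$ of the Heisenberg group.
Thus $\h(x) \varphi(y) = \psi(\langle y, x \rangle) \varphi(y)$ for $x \in \XX$, and $\h(x) \varphi(y) = \varphi(y + x)$ for $x \in \XX^*$.
In general,
\begin{equation} \label{E:heis}
 \h(x) \h(x') = \psi(\langle x, x' \rangle) \, \h(x') \h(x), \qquad
 \tilde{\omega}(g) \h(x) = \h(gx) \tilde{\omega}(g).
\end{equation}
The operators $\h(x)$ with $x \in \XX \oplus \XX^*$ act only on the factor $\s(\XX^*)$.
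So do $\tilde{\omega}(w_P)$ and $\tilde{\omega}(w_Q)$, by the Stone--von Neumann theorem, since $w_P$ and $w_Q$ fix $V \otimes W$ pointwise.

Identify $\Mat_k(E)$ with $X \otimes Y^* \subset \XX^*$ by $x \mapsto \sum x_{ij} v_i \otimes w_j^*$.
Restriction of functions is a surjection
\[ \res : \tilde{\s} \longrightarrow \s(\Mat_k(E)) \otimes \s. \]
The subspaces $X^\perp \otimes Y$ and $X \otimes Y^\perp$ lie in $\XX$ and are orthogonal to $X \otimes Y^*$.
Therefore
\begin{equation} \label{E:inv}
 \res \circ \, \h(x) = \res \qquad \text{for } x \in X^\perp \otimes Y \text{ and for } x \in X \otimes Y^\perp.
\end{equation}
Finally, let $p \in P$ and $q \in Q$ have Levi components $(a, h)$ and $(b, g)$.
The standard formulas for the mixed model (see \cite{k1}, \cite[Theorem 3.1]{k2}) give
\begin{equation} \label{E:levi}
 \res(\tilde{\omega}(p,q) \varphi)(x) = \chi_W(\det a) |\det a|^{\frac{n}{2}} \, \chi_V(\det b) |\det b|^{\frac{n+1+2k}{2}} \, \omega(h,g) \bigl( \varphi(a^{-1} x b^c) \bigr).
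\end{equation}
The product of the two absolute values equals $\delta_P(a)^{1/2} \delta_Q(b)^{1/2} |\det a^{-1} b|^{(k+1)/2}$.

\subsection{Equivariant maps} \label{SS:maps}

For $f \in \s(\Mat_k(E))$, consider the zeta integral
\[ Z_s(f) = \int_{\GL_k(E)} f(x) \, \tau(x) \, |\det x|^{s + \frac{k+1}{2}} \, d^\times x \ \in \ \tau \otimes \tau^\vee \subset \End(\tau). \]
As $\tau$ is square-integrable, its matrix coefficients converge absolutely and are holomorphic for $\Re(s) > -1$ by \cite[Proposition 1.3]{gj}.
We only use $s$ near $0$.
A change of variables shows that $Z_s$ sends the function $x \mapsto f(a^{-1} x b^c)$ to
\[ |\det a b^{-1}|^{s + \frac{k+1}{2}} \, (\tau(a) \otimes \tau'(b)) \, Z_s(f). \]
Let $\pi$ be as in Theorem \ref{T:rigid}, put $\sigma = \Theta_V(\pi)$, and choose a nonzero equivariant map $t_\pi : \s \to \sigma \otimes \pi$.
By \eqref{E:levi} and Frobenius reciprocity, we get a $\U(\tilde{V}) \times \U(\tilde{W})$-equivariant map
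\[ \T_s : \tilde{\omega} \longrightarrow I(s, \sigma) \otimes I(-s, \pi), \qquad
 \T_s \varphi(h, g) = (Z_s \otimes t_\pi) \bigl( \res (\tilde{\omega}(h,g) \varphi) \bigr). \]
It is holomorphic in $s$.
Also $\T_0 \ne 0$, because $\res$ is surjective and $Z_0 \ne 0$.

\subsection{A test vector}

Nothing in this subsection involves $\pi$.
Put $e = \sum_i v_i^* \otimes w_i^* \in X^* \otimes Y^*$, and let $R$ stand for $P$ or $Q$.

\begin{lem} \label{L:support}
Let $\varphi_1 \in \tilde{\s}$, and let $U_R^0$ be a neighborhood of $1$ in $U_R$.
If $\lambda \in F^\times$ has sufficiently large absolute value, then
\[ \res \bigl( \tilde{\omega}(w_R^{-1} u) \h(\lambda e) \varphi_1 \bigr) = 0 \qquad \text{for all } u \in U_R \smallsetminus U_R^0. \]
\end{lem}

\begin{proof}
Take $R = P$.
The spaces $\tilde{V} \otimes Y$ and $\tilde{V} \otimes Y^*$ are Pontryagin dual under $\psi(\langle \cdot, \cdot \rangle)$.
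Choose a lattice $\mathcal{L} \subset \tilde{V} \otimes Y$ such that $\h(\mathcal{L})$ fixes $\varphi_1$, and let $\mathcal{L}^* \subset \tilde{V} \otimes Y^*$ be its annihilator, which is again a lattice.

Let $u \in U_P$.
Put $\ell = \res \circ \, \tilde{\omega}(w_P^{-1} u)$ and $N = (u^{-1} X^*)^\perp \otimes Y$.
Since $w_P^{-1} u N = X^\perp \otimes Y$, it follows from \eqref{E:heis} and \eqref{E:inv} that $\ell \circ \h(x) = \ell$ for $x \in N$.
On the other hand, for $x \in \mathcal{L}$, the operator $\h(x)$ multiplies $\h(\lambda e) \varphi_1$ by $\psi(\langle x, \lambda e \rangle)$.

Suppose that $\ell(\h(\lambda e) \varphi_1) \ne 0$.
Then $\lambda e$ must annihilate $N \cap \mathcal{L}$, which means that
\[ e \in (u^{-1} X^* \otimes Y^*) + \lambda^{-1} \mathcal{L}^*. \]
Comparing the coefficients of $w_i^*$, we find $y_1, \dots, y_k \in X^*$ with
\[ u^{-1} y_i = v_i^* + O(\lambda^{-1}). \]
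Here $O(\lambda^{-1})$ denotes $\lambda^{-1}$ times an element of a compact set which is independent of $u$ and $\lambda$.
The $X^*$-component of $u^{-1} y_i$ is $y_i$, so $y_i = v_i^* + O(\lambda^{-1})$ and $(u^{-1} - 1) y_i = O(\lambda^{-1})$.
For large $\lambda$, the $y_i$ thus form a basis close to $(v_i^*)$, and hence $(u^{-1} - 1)|_{X^*} = O(\lambda^{-1})$.
The only other nonzero block of $u^{-1} - 1$ is the block $V \to X$, which is minus the adjoint of the block $X^* \to V$.
Therefore $u^{-1} = 1 + O(\lambda^{-1})$, and $u \in U_P^0$ once $\lambda$ is large.

For $R = Q$, exchange the two tensor factors.
That is, use the duality between $X \otimes \tilde{W}$ and $X^* \otimes \tilde{W}$, the subspace $N = X \otimes (u^{-1} Y^*)^\perp$, and the second half of \eqref{E:inv}.
\end{proof}

\begin{lem} \label{L:test}
Let $\varphi_0 \in \s$ be nonzero.
There are a vector $\varphi \in \tilde{\s}$ and locally constant, compactly supported functions $f_R : U_R \to \s(\Mat_k(E))$, for $R = P$ and $R = Q$, such that
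\[ \res \bigl( \tilde{\omega}(w_R^{-1} u) \varphi \bigr) = f_R(u) \otimes \varphi_0 \qquad \text{for all } u \in U_R. \]
Moreover, writing $\xi_R = \int_{U_R} f_R(u) \, du$, we can arrange that $Z_s(\xi_P) \ne 0$ for all $s$.
\end{lem}

\begin{proof}
Let $\Lambda \subset \XX^*$ be the direct sum of $\Mat_k(\OO_E)$ and a lattice in $((V \oplus X^*) \otimes Y^*) \oplus (X^* \otimes W)$, and let $1_\Lambda$ be its characteristic function.
Put
\[ \varphi_1 = \tilde{\omega}(w_P)(1_\Lambda \otimes \varphi_0), \qquad \varphi = \h(\lambda e) \varphi_1. \]
Let $U_R^0 \subset U_R$ be a compact open subgroup which fixes $\varphi_1$, and take $\lambda$ so large that Lemma \ref{L:support} holds for both $R$.
Outside $U_R^0$ we may then put $f_R = 0$.
For $u \in U_R^0$, \eqref{E:heis} gives
\[ \tilde{\omega}(w_R^{-1} u) \varphi = \h(\lambda w_R^{-1} u e) \, \tilde{\omega}(w_R^{-1}) \, \tilde{\omega}(w_P) (1_\Lambda \otimes \varphi_0). \]
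The vector $w_R^{-1} u e$ lies in $\tilde{V} \otimes Y^*$ or in $X^* \otimes \tilde{W}$, and hence in $\XX \oplus \XX^*$.
So all three operators on the right act only on the factor $\s(\XX^*)$.
This proves the first assertion.

For $R = P$ and $u \in U_P^0$, the same formula reads
\[ f_P(u)(x) = 1_\Lambda(x + \lambda w_P^{-1} u e). \]
The component of $w_P^{-1} u e$ in $X \otimes Y^*$ is the identity matrix, and its other components vanish at $u = 1$.
So $f_P(u)$ is either zero or the characteristic function of $-\lambda K_\lambda$, where $K_\lambda = 1 + \lambda^{-1} \Mat_k(\OO_E)$, and it is nonzero for $u$ near $1$.
Hence $\xi_P$ is a positive multiple of this characteristic function.
It follows that $Z_s(\xi_P)$ is a nonzero multiple of the projection of $\tau$ onto its $K_\lambda$-fixed vectors.
This projection is nonzero when $\lambda$ is large.
\end{proof}

\subsection{Completion of the proof}

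Let $s \ne 0$ be purely imaginary and small.
Then $\M(s, \sigma)$ and $\M(s, \pi)$ are regular at $s$, and $I(-s, \sigma)$ and $I(-s, \pi)$ are irreducible by (L4).
We have two equivariant maps
\[ (\M(s, \sigma) \otimes 1) \T_s, \quad (1 \otimes \M(s, \pi)) \T_{-s} \ : \ \tilde{\omega} \longrightarrow I(-s, \sigma) \otimes I(-s, \pi). \]
By Howe duality, they lie in a space of dimension at most one.

Take any $\varphi_0 \in \s$ with $t_\pi(\varphi_0) \ne 0$, and let $\varphi$, $\xi_P$, $\xi_Q$ be given by Lemma \ref{L:test}.
Apply the two maps to $\varphi$ and evaluate at the identity.
The integrals \eqref{E:M} have compact support, so the results are
\[ (A_P \otimes 1) Z_s(\xi_P) \otimes t_\pi(\varphi_0) \qquad \text{and} \qquad (1 \otimes A_Q) Z_{-s}(\xi_Q) \otimes t_\pi(\varphi_0) \]
in $(\tau \otimes \tau^\vee) \otimes (\sigma \otimes \pi)$.
The first is nonzero.
Hence there is a scalar $c_\pi(s)$ such that
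\begin{equation} \label{E:fe}
 (1 \otimes \M(s, \pi)) \T_{-s} = c_\pi(s) \, (\M(s, \sigma) \otimes 1) \T_s,
\end{equation}
and it is determined by the equation
\begin{equation} \label{E:c}
 (1 \otimes A_Q) Z_{-s}(\xi_Q) = c_\pi(s) \, (A_P \otimes 1) Z_s(\xi_P).
\end{equation}

Now let $\pi^*$ be a second representation as in Theorem \ref{T:rigid}.
A vector space is not the union of two proper subspaces, so we can choose $\varphi_0$ outside the kernels of both $t_\pi$ and $t_{\pi^*}$.
Then \eqref{E:c} holds for $\pi$ and $\pi^*$ with the same $\xi_P$ and $\xi_Q$.
We conclude that
\begin{equation} \label{E:same}
 c_\pi(s) = c_{\pi^*}(s) \qquad \text{for all small imaginary } s \ne 0.
\end{equation}

It remains to recover $d_\pi(\rho)$ from $c_\pi(s)$.
Since $\phi_\pi = \phi \chi_V$ and $\phi_\sigma = (\phi \oplus \1) \chi_W$, the $\gamma$-factor in (L5) is $\gamma(s, \rho \otimes \phi^\vee, \psi_E)$ for $\pi$, and it is $\gamma(s, \rho \otimes \phi^\vee, \psi_E) \gamma(s, \rho, \psi_E)$ for $\sigma$.
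The part which involves $\phi$ cancels, and \eqref{E:fe} becomes
\[ (1 \otimes \R(s, \pi)) \T_{-s} = \frac{c_\pi(s) \, r_Q(s)}{r_P(s) \, \gamma(s, \rho, \psi_E)} \, (\R(s, \sigma) \otimes 1) \T_s. \]
Let $s \to 0$ along the imaginary axis.
As $\T_0 \ne 0$, (L5) gives
\[ \bigl( \sigma(-1_V) \pi(-1_W) \bigr)^k \, d_\pi(\rho) = \lim_{s \to 0} \frac{c_\pi(s) \, r_Q(s)}{r_P(s) \, \gamma(s, \rho, \psi_E)}. \]
By \eqref{E:same}, the right-hand side is the same for $\pi$ and $\pi^*$.
So is the sign $\sigma(-1_V) \pi(-1_W)$, because $(-1_V, -1_W)$ acts trivially on $V \otimes W$ and therefore acts on $\omega$ by a scalar.
Hence $d_\pi(\rho) = d_{\pi^*}(\rho)$.
This proves Theorem \ref{T:rigid}, and with it Theorem \ref{T:main}. \qed

\section{\textbf{Generic case}} \label{S:generic}

After proving Theorem \ref{T:main}, Gan and Ichino extend (FJ) to generic parameters \cite[\S 9]{gi2}.
We have nothing to add to that step, and only recall how it attaches to \S \ref{S:seesaw}.
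It uses three further results, which we do not reprove and which do not involve the theta correspondence:
\begin{itemize}
\item a parameter is generic if and only if its adjoint $L$-factor is regular at $s = 1$ \cite[Appendix B]{gi2};
\item the standard modules attached to a generic parameter are irreducible \cite{hei};
\item (B) holds for generic parameters, by the method of \cite{mw} as adapted in \cite[\S 9.3]{gi2}.
\end{itemize}

Given generic parameters for $\pi$ and $\pi'$, choose $\chi_V$ so that $L(s, \phi_\pi \chi_V^{-1})$ is regular at $s = 1$.
This excludes finitely many characters, and it makes all four parameters in \eqref{E:par} generic.
By Theorem \ref{T:theta}(iv), the big theta lifts in \eqref{E:seesaw} are then irreducible or zero.
So parts (iii) and (iv) of Lemma \ref{L:linked} remain valid.
So does \eqref{E:flip}, if complex conjugation is replaced by the automorphism of $\U(W)$ which takes every irreducible representation to its contragredient \cite[Chapitre 4]{mvw}.
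Since (P2) holds for all parameters, \S \ref{SS:FJ} now gives (FJ) for generic parameters.
The case of $\U(W) \times \U(W')$ with $W \subset W'$ of positive even codimension follows by \cite[Theorem 19.1]{ggp}.

\end{document}
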